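\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[margin=1.05in]{geometry}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ent}{\mathrm H}
\newcommand{\dd}{\,\mathrm d}

\title{Talagrand's inequality along Wasserstein geodesics by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a sharp inequality of Gozlan, Malamut and Waldspurger: on the Wasserstein geodesic $(\mu_t)$ joining a $\kappa_0$-strongly log-concave measure to a $\kappa_1$-strongly log-concave one,
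\[
 W_2(\mu_t,\nu)\leq\left(\frac{1-t}{\sqrt{\kappa_0}}+\frac{t}{\sqrt{\kappa_1}}\right)\sqrt{2\,\Ent(\nu\mid\mu_t)},
 \qquad \nu\in\Pp(\R^n).
\]
We deduce it from its classical case $t=0$. The link is that an i.i.d.\ strongly log-concave sample remains strongly log-concave after being reordered by optimal matching with fixed points. The argument needs neither Jacobians nor displacement convexity.
\end{abstract}

\section{Introduction}

The purpose of this note is to show that the sharp Talagrand inequality along Wasserstein geodesics follows from the ordinary Talagrand inequality, applied to a sorted sample. We first describe the result and its background. Definitions are collected in the Notation section.

The problem goes back to Aishwarya and Rotem \cite{AR}. In their work on dimensional Brunn--Minkowski inequalities, they asked for a Poincar\'e inequality, for odd functions, along the geodesic $(\mu_t)$ between two even strongly log-concave measures. The difficulty is that $\mu_t$ need not be log-concave. Han and Zhu \cite{HZ1} settled the question by a Bochner argument, without any symmetry assumption; see also \cite{HZ2}. When $\mu_i$ is $\kappa_i$-strongly log-concave for $i=0,1$, they bound the Poincar\'e constant of $\mu_t$ by $c_t^2$, where
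\begin{equation}\label{eq:ct}
 c_t=\frac{1-t}{\sqrt{\kappa_0}}+\frac{t}{\sqrt{\kappa_1}}.
\end{equation}
Gozlan, Malamut and Waldspurger \cite[Theorem~2.1]{GMW} then proved the transport-entropy inequality
\begin{equation}\label{eq:intro}
 W_2^2(\mu_t,\nu)\leq 2c_t^2\,\Ent(\nu\mid\mu_t),
\end{equation}
whose linearization is the bound of Han and Zhu.

The proof in \cite{GMW}, which is the only one we know of, composes Brenier maps and their inverses and applies Kolesnikov's two-map strengthening of Talagrand's inequality \cite{Kol}. That strengthening is derived from the convexity of entropy along generalized geodesics \cite[Proposition~9.3.9]{AGS}. It therefore rests on the almost everywhere differentiability of optimal maps and on the change of variables formula for these nonsmooth maps.

\medskip

We replace all of this by one observation. Fix distinct points $y_1,\dots,y_N\in\R^n$, draw $N$ independent points from a $\kappa$-strongly log-concave measure $\mu$, and label them $X_1,\dots,X_N$ so that $\sum_i|X_i-y_i|^2$ is minimal. Then
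\begin{center}
\emph{the law of $(X_1,\dots,X_N)$ is $\mu^{\otimes N}$ conditioned on a convex cone.}
\end{center}
This law is again $\kappa$-strongly log-concave, so the ordinary Talagrand inequality applies to it. As $N\to\infty$, the resulting estimate says how far a geodesic moves when one of its endpoints is changed. Changing the two endpoints in turn gives \eqref{eq:intro}.

Besides basic properties of entropy and weak convergence, we thus use only the ordinary Talagrand inequality and the existence and uniqueness of cyclically monotone couplings. The first is a few lines from the Pr\'ekopa--Leindler inequality, and the second involves only first derivatives of convex functions. Since we work with couplings, the inverse maps and the moment estimates of \cite{GMW} are not needed either.

Two ideas are kept from \cite{GMW}: one carries $\nu$ along the geodesic to measures $\nu_0$ and $\nu_1$, and one passes through the mixed pair $(\mu_0,\nu_1)$. The sorting argument has its own precedents. For $n=1$, the observation above is the familiar log-concavity of order statistics, see \cite{BL19}, and restriction to the cone $\{x_1\leq\dots\leq x_N\}$ is a known way to obtain functional inequalities for log-gases \cite{CL}. In higher dimension, sorting by optimal matching defines the multivariate ranks of \cite{HBCM,DS}, and the symmetry behind formula \eqref{eq:sorted-law} below is the one that makes these ranks uniformly distributed. Optimal matchings were used by McCann \cite{McC} to construct monotone couplings, and empirical measures of large samples were used by Gozlan \cite{Goz} to prove Talagrand inequalities. What we have not seen elsewhere is the use of the convexity of the matching cone to obtain transport-entropy inequalities in $\R^n$.

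Section~\ref{sec:main} contains the proof of \eqref{eq:intro}. Section~\ref{sec:classical} recalls the standard proof of the ordinary Talagrand inequality, in the generality that we need.

\subsection*{Notation}
We write $\Pp(\R^n)$ for the Borel probability measures on $\R^n$ and $T_\#\mu$ for the image of $\mu$ under $T$. For $\mu,\nu\in\Pp(\R^n)$, the quantity $W_2^2(\mu,\nu)\in[0,+\infty]$ is the minimum of $\E|X-Y|^2$ over all couplings $X\sim\mu$, $Y\sim\nu$. The function $W_2$ satisfies the triangle inequality and is jointly lower semicontinuous for weak convergence \cite[Chapters~4 and~6]{Vil}.

The relative entropy $\Ent(\nu\mid\mu)$ equals $\int h\log h\dd\mu$ if $\nu=h\mu$, and $+\infty$ if $\nu$ has no density with respect to $\mu$. It is additive over products and satisfies the data processing inequality $\Ent(T_\#\nu\mid T_\#\mu)\leq\Ent(\nu\mid\mu)$.

For $\kappa>0$, a probability measure $e^{-V}\dd x$ is \emph{$\kappa$-strongly log-concave} if $V$ is lower semicontinuous with values in $(-\infty,+\infty]$ and $V-\frac\kappa2|\cdot|^2$ is convex. This property is preserved, with the same $\kappa$, by taking products and by conditioning on a closed convex set of positive measure.

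A set $\Gamma\subset\R^n\times\R^n$ is \emph{cyclically monotone} if $\sum_i x_i\cdot y_i\geq\sum_i x_i\cdot y_{\sigma(i)}$ for all distinct points $(x_1,y_1),\dots,(x_k,y_k)$ of $\Gamma$ and all permutations $\sigma\in\mathfrak S_k$. Allowing repeated points gives the same notion, because a cycle that visits a point twice splits into two shorter cycles.

\section{Talagrand inequality from sorted samples}\label{sec:main}

This section is devoted to the following statement, which is \cite[Theorem~2.1]{GMW}.

\begin{theorem}[Gozlan--Malamut--Waldspurger]\label{thm:main}
For $i=0,1$, let $\mu_i\in\Pp(\R^n)$ be $\kappa_i$-strongly log-concave. Let $(\mu_t)$ be the Wasserstein geodesic from $\mu_0$ to $\mu_1$. Then
\begin{equation}\label{eq:main}
 W_2(\mu_t,\nu)\leq\left(\frac{1-t}{\sqrt{\kappa_0}}+\frac{t}{\sqrt{\kappa_1}}\right)\sqrt{2\,\Ent(\nu\mid\mu_t)},
 \qquad t\in[0,1],\quad\nu\in\Pp(\R^n).
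\end{equation}
The coefficient cannot be lowered for any value of $\kappa_0$, $\kappa_1$ and $t$.
\end{theorem}

We use two classical results. The first is Talagrand's inequality \cite{Tal,OV,BL00}: if $\mu\in\Pp(\R^d)$ is $\kappa$-strongly log-concave, then
\begin{equation}\label{eq:classical}
 W_2^2(\mu,\nu)\leq\frac2\kappa\,\Ent(\nu\mid\mu),\qquad\nu\in\Pp(\R^d).
\end{equation}

The second is due to Brenier \cite{Bre} and McCann \cite[Theorem~6 and Corollary~14]{McC}: two absolutely continuous measures $\mu,\eta\in\Pp(\R^n)$ have exactly one coupling $\pi_{\mu,\eta}$ with cyclically monotone support. We set
\[
 [\mu,\eta]_t=(e_t)_\#\pi_{\mu,\eta},\qquad e_t(x,y)=(1-t)x+ty,
\]
and note that $[\mu,\eta]_t=[\eta,\mu]_{1-t}$. For measures with finite second moments, $\pi_{\mu,\eta}$ is the optimal coupling, so $\mu_t=[\mu_0,\mu_1]_t$ in Theorem~\ref{thm:main}.

Uniqueness implies the usual \emph{stability} property: if $\pi_N$ are probability measures with cyclically monotone supports whose marginals converge weakly to $\mu$ and $\eta$, then $\pi_N\to\pi_{\mu,\eta}$ weakly. Indeed, the sequence is tight. The limit of any convergent subsequence is a coupling of $\mu$ and $\eta$, and its support is cyclically monotone because each of its points is a limit of points in the supports of the $\pi_N$.

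The next lemma is the main step.

\begin{lemma}[Moving one endpoint]\label{lem:one}
Let $\mu,\nu,\eta\in\Pp(\R^n)$ be absolutely continuous. If $\mu$ is $\kappa$-strongly log-concave and $\Ent(\nu\mid\mu)<\infty$, then
\begin{equation}\label{eq:one}
 W_2\bigl([\mu,\eta]_t,[\nu,\eta]_t\bigr)\leq\frac{1-t}{\sqrt\kappa}\sqrt{2\,\Ent(\nu\mid\mu)},\qquad t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Fix distinct points $y_1,y_2,\dots$ such that $\frac1N\sum_{i\leq N}\delta_{y_i}\to\eta$ weakly. By the law of large numbers, almost every i.i.d.\ sequence with law $\eta$ will do. Call $x=(x_1,\dots,x_N)\in(\R^n)^N$ \emph{sorted} if it lies in the closed convex cone
\[
 C_N=\Bigl\{x:\ \sum_{i=1}^N x_i\cdot y_i\geq\sum_{i=1}^N x_i\cdot y_{\sigma(i)}\ \text{ for all }\sigma\in\mathfrak S_N\Bigr\}.
\]
The $N!$ linear forms $x\mapsto\sum_i x_i\cdot y_{\sigma(i)}$ are distinct. Hence, outside a finite union of hyperplanes, exactly one of them is maximal, which means that exactly one permutation of the entries sorts $x$. Denote the sorted vector by $S_N(x)$. Since $\mu^{\otimes N}$ is invariant under permutations and gives no mass to hyperplanes,
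\begin{equation}\label{eq:sorted-law}
 (S_N)_\#\mu^{\otimes N}=N!\,\mathbf 1_{C_N}\,\mu^{\otimes N}.
\end{equation}
As $C_N$ is convex, this measure is $\kappa$-strongly log-concave on $\R^{nN}$. By \eqref{eq:classical} and data processing, there is a coupling of $X\sim(S_N)_\#\mu^{\otimes N}$ and $X'\sim(S_N)_\#\nu^{\otimes N}$ such that
\[
 \E\sum_{i=1}^N|X_i-X_i'|^2\leq\frac2\kappa\,\Ent(\nu^{\otimes N}\mid\mu^{\otimes N})=\frac{2N}\kappa\,\Ent(\nu\mid\mu).
\]
If $J$ is uniform on $\{1,\dots,N\}$ and independent of $(X,X')$, it follows that
\begin{equation}\label{eq:finite-N}
 \E\,|e_t(X_J,y_J)-e_t(X_J',y_J)|^2\leq(1-t)^2\,\frac2\kappa\,\Ent(\nu\mid\mu).
\end{equation}

Now let $N\to\infty$. Given an i.i.d.\ sequence $(\xi_i)$ with law $\mu$, the law of $(X_J,y_J)$ is the expectation of the random measure
\[
 \pi_N=\frac1N\sum_{i=1}^N\delta_{(S_N(\xi_1,\dots,\xi_N)_i,\;y_i)}.
\]
The support of $\pi_N$ is cyclically monotone, by the definition of $C_N$. Its marginals $\frac1N\sum_i\delta_{\xi_i}$ and $\frac1N\sum_i\delta_{y_i}$ converge almost surely to $\mu$ and $\eta$. By stability, $\pi_N\to\pi_{\mu,\eta}$ almost surely, and so, by dominated convergence, $(X_J,y_J)$ converges in law to $\pi_{\mu,\eta}$. In the same way, $(X'_J,y_J)$ converges in law to $\pi_{\nu,\eta}$. The lower semicontinuity of $W_2$ turns \eqref{eq:finite-N} into \eqref{eq:one}.
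\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the case $\nu=h\mu_t$ with $H=\Ent(\nu\mid\mu_t)<\infty$ requires a proof. Put $\pi=\pi_{\mu_0,\mu_1}$ and $\rho=(h\circ e_t)\,\pi$, so that $(e_t)_\#\rho=\nu$ and $\Ent(\rho\mid\pi)=H$. By data processing, the marginals $\nu_0,\nu_1$ of $\rho$ satisfy $\Ent(\nu_i\mid\mu_i)\leq H$, and are therefore absolutely continuous. The support of $\rho$ lies in that of $\pi$, so it is cyclically monotone, and $\nu=[\nu_0,\nu_1]_t$. Applying Lemma~\ref{lem:one} at each endpoint, we get
\begin{align*}
 W_2(\mu_t,\nu)
 &\leq W_2\bigl([\mu_0,\mu_1]_t,[\mu_0,\nu_1]_t\bigr)+W_2\bigl([\mu_0,\nu_1]_t,[\nu_0,\nu_1]_t\bigr)\\
 &\leq\frac{t}{\sqrt{\kappa_1}}\sqrt{2H}+\frac{1-t}{\sqrt{\kappa_0}}\sqrt{2H},
\end{align*}
which is \eqref{eq:main}.

For optimality, take $\mu_i=\mathcal N(0,\kappa_i^{-1}I)$, as in \cite{GMW}. The optimal coupling is given by the dilation $x\mapsto\sqrt{\kappa_0/\kappa_1}\,x$, so $\mu_t=\mathcal N(0,c_t^2I)$ with $c_t$ as in \eqref{eq:ct}. The translate $\nu=\mathcal N(m,c_t^2I)$, $m\neq0$, has $W_2(\mu_t,\nu)=|m|$ and $\Ent(\nu\mid\mu_t)=|m|^2/(2c_t^2)$, so it gives equality in \eqref{eq:main}.
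\end{proof}

\begin{remark}
Kolesnikov's inequality was not used, but it follows from the same argument. In Lemma~\ref{lem:one}, let $\nabla a$ and $\nabla b$ be gradients of convex functions sending $\eta$ to $\mu$ and $\nu$, so that $\pi_{\mu,\eta}$ and $\pi_{\nu,\eta}$ are the laws of $(\nabla a(Y),Y)$ and $(\nabla b(Y),Y)$ for $Y\sim\eta$. The triples $(X_J,X'_J,y_J)$ are tight, and their only possible limit in law is $(\nabla a(Y),\nabla b(Y),Y)$. Thus \eqref{eq:finite-N} with $t=0$ gives $\int|\nabla a-\nabla b|^2\dd\eta\leq\frac2\kappa\Ent(\nu\mid\mu)$.
\end{remark}

\section{The classical inequality}\label{sec:classical}

We applied \eqref{eq:classical} to a potential that is infinite outside a cone. For the reader's convenience, we recall the proof of Bobkov and Ledoux \cite{BL00}, based on an idea of Maurey \cite{Mau}. It covers such potentials directly, and it shows that no regularity of transport maps enters through \eqref{eq:classical}.

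\begin{proof}[Proof of \eqref{eq:classical}]
Write $\mu=e^{-V}\dd x$. Let $f,g$ be bounded continuous functions with $g(y)-f(x)\leq\frac\kappa2|x-y|^2$ for all $x,y$, and let $0<s<1$. By strong convexity of $V$, the functions $u=e^{-sf-V}$, $v=e^{(1-s)g-V}$ and $w=e^{-V}$ satisfy $w((1-s)x+sy)\geq u(x)^{1-s}v(y)^s$. The Pr\'ekopa--Leindler inequality then gives $\int w\geq(\int u)^{1-s}(\int v)^s$. Taking logarithms and using Jensen's inequality twice, we obtain
\[
 0\geq(1-s)\log\int e^{-sf}\dd\mu+s\log\int e^{(1-s)g}\dd\mu
 \geq s(1-s)\left(\int g\dd\nu-\int f\dd\mu\right)-s\,\Ent(\nu\mid\mu).
\]
Since $s$ can be arbitrarily small, $\int g\dd\nu-\int f\dd\mu\leq\Ent(\nu\mid\mu)$. By Kantorovich duality \cite[Theorem~5.10]{Vil}, the supremum of the left-hand side over such $f,g$ is $\frac\kappa2W_2^2(\mu,\nu)$.
\end{proof}

\section*{Declaration of generative AI use}
This note, including the proof of Lemma~\ref{lem:one}, was produced by Claude (Anthropic).

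\begin{thebibliography}{99}
\small

\bibitem{AR}
G.~Aishwarya and L.~Rotem,
\emph{New Brunn--Minkowski and functional inequalities via convexity of entropy},
arXiv:2311.05446.

\bibitem{AGS}
L.~Ambrosio, N.~Gigli and G.~Savar\'e,
\emph{Gradient flows in metric spaces and in the space of probability measures},
Birkh\"auser, 2005.

\bibitem{BL00}
S.~G. Bobkov and M.~Ledoux,
\emph{From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities},
Geom. Funct. Anal. 10 (2000), 1028--1052.

\bibitem{BL19}
S.~G. Bobkov and M.~Ledoux,
\emph{One-dimensional empirical measures, order statistics, and Kantorovich transport distances},
Mem. Amer. Math. Soc. 261 (2019), no.~1259.

\bibitem{Bre}
Y.~Brenier,
\emph{Polar factorization and monotone rearrangement of vector-valued functions},
Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{CL}
D.~Chafa\"i and J.~Lehec,
\emph{On Poincar\'e and logarithmic Sobolev inequalities for a class of singular Gibbs measures},
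in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2256, Springer, 2020.

\bibitem{DS}
N.~Deb and B.~Sen,
\emph{Multivariate rank-based distribution-free nonparametric testing using measure transportation},
arXiv:1909.08733.

\bibitem{Goz}
N.~Gozlan,
\emph{A characterization of dimension free concentration in terms of transportation inequalities},
Ann. Probab. 37 (2009), 2480--2498.

\bibitem{GMW}
N.~Gozlan, H.~Malamut and I.~Waldspurger,
\emph{Functional inequalities along Wasserstein geodesics},
arXiv:2609.39252.

\bibitem{HBCM}
M.~Hallin, E.~del Barrio, J.~Cuesta-Albertos and C.~Matr\'an,
\emph{Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach},
Ann. Statist. 49 (2021), 1139--1165.

\bibitem{HZ1}
B.-X. Han and Z.-N. Zhu,
preprint on Poincar\'e interpolation along Wasserstein geodesics, 2026;
quoted here from \cite{GMW} and \cite{HZ2}.

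\bibitem{HZ2}
B.-X. Han and Z.-N. Zhu,
\emph{Transport stability and Wasserstein proximal maps: a coupled Bochner approach}
(also titled \emph{The coupled Bochner method in optimal transport}),
arXiv:2611.40681.

\bibitem{Kol}
A.~V. Kolesnikov,
\emph{Convexity inequalities and optimal transport of infinite-dimensional measures},
J. Math. Pures Appl. 83 (2004), 1373--1404.

\bibitem{Mau}
B.~Maurey,
\emph{Some deviation inequalities},
Geom. Funct. Anal. 1 (1991), 188--197.

\bibitem{McC}
R.~J. McCann,
\emph{Existence and uniqueness of monotone measure-preserving maps},
Duke Math. J. 80 (1995), 309--323.

\bibitem{OV}
F.~Otto and C.~Villani,
\emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality},
J. Funct. Anal. 173 (2000), 361--400.

\bibitem{Tal}
M.~Talagrand,
\emph{Transportation cost for Gaussian and other product measures},
Geom. Funct. Anal. 6 (1996), 587--600.

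\bibitem{Vil}
C.~Villani,
\emph{Optimal transport: old and new},
Springer, 2009.

\end{thebibliography}

\end{document}
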